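\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Return probabilities in subgroups of Thompson's group]{Return probabilities for the Navas--Brin group and its relatives in Thompson's group.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the decay of the return probability of random walk on the Navas--Brin group, and show that on the $n$th two-generator subgroup of Thompson's group $F$ in the family of Bleak, Brin and Moore it is $\exp(-r/L(r)^{2+o(1)})$ at time $2r$, where $L$ is the $(n-1)$-fold iterated logarithm.
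\end{abstract}
\maketitle

\section{Introduction}

Thompson's group $F$ is now known to be nonamenable (\cite{OAI},\cite{KL}), but it has many amenable subgroups, and one can ask how close to nonamenable they come. By Kesten's theorem a natural measure is the probability that a random walk is back at the identity at time $2r$. This decays exponentially if and only if the group is nonamenable.

For the iterated wreath products $(\cdots(\Z\wr\Z)\wr\cdots)\wr\Z$ the decay is a stretched exponential, up to logarithmic factors in the exponent (\cite{PS2}, see also \cite{Er}). The next group in line is the group $B$ of Navas and Brin (\cite{Na},\cite{Br}). It contains all these wreath products, so its return probability decays faster than $\exp(-r^\sigma)$ for every $\sigma<1$. Elvey Price and Guttmann computed a long initial segment of its cogrowth series and used it as a test case in their numerical study of $F$ (\cite{EG}). As far as we know the true rate of decay has remained open.

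Bleak, Brin and Moore (\cite{BBM}) placed $B$ in a sequence $G_2=B,G_3,G_4,\dots$ of elementary amenable subgroups of $F$. The group $G_n$ is generated by two piecewise linear homeomorphisms:

1) A map $g$ with $n$ adjacent bumps, those in the left half pushing to the left and the others to the right.

2) A similar map $f$ with $n-1$ bumps, whose endpoints are the midpoints of the bumps of $g$.

Write $p_n(r)$ for the probability that simple random walk on $G_n$ is at the identity at time $2r$. We will show that for the Navas--Brin group
$$-\log p_2(r)\asymp r\Big(\frac{\log\log r}{\log r}\Big)^2,$$
and that for every $n\geq2$
$$-\log p_n(r)=\frac{r}{L_{n-1}(r)^{2+o(1)}},$$
where $L_k$ is the $k$-fold iterated logarithm. Thus each extra bump adds exactly one logarithm.

The lower bound on $p_n$ comes from almost invariant vectors. We build them from the \emph{inflation} of \cite{BBM}, which trades the outermost generator for conjugates of the others. The new point is a count of the inflations needed to use up all the generators.

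The upper bound is the main part of the paper. From an almost invariant set we extract an increasing labelling of the conjugates of $f$, and we then repeatedly replace the labels by the logarithms of their differences. Taking logarithms in this way is the idea behind Moore's tower bound for F\o lner sets of $F$ (\cite{Mo}). His argument uses all of $F$. Inside $G_n$ it has to stop, and the problem is to keep it going for the right number of steps.

Two things are left undone. We do not find the constant in the exponent for $B$, and for $n\geq3$ our two bounds on $-\log p_n(r)$ differ by a factor $L_n(r)^2$.

\emph{Homeomorphisms act on the left and random walks multiply on the right. The integer $n\geq 2$ is fixed, and $c,C$ are positive constants which may depend on it. We put $L_0(r)=r$ and write $\exp_k$ for the $k$-fold iterated exponential. The two general facts about random walks that we need are proved in the appendix.}

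\section{A family of subgroups of Thompson's group.}

\subsection{Spiral maps.}
The material of this section is essentially that of \cite{BBM}. We give a self-contained account, numbering the bumps in a way that suits our purposes.

Let $m\geq1$ and take $m+1$ real numbers, numbered alternately from the right and from the left:
$$q_2<q_4<\cdots<q_3<q_1 .$$
Let $H_i$ be the convex hull of $\{q_l: l\geq i\}$. For $i\leq m$ the endpoints of $H_i$ are $q_i$ and $q_{i+1}$, and we let $\beta_i$ be the interior of $H_i\setminus H_{i+1}$.

\begin{definition}
A \emph{spiral map} with bumps $\beta_1,\dots,\beta_m$ is an increasing homeomorphism $t$ of $\mathbb R$ which is the identity outside the bumps and moves every point of $\beta_i$ towards $q_i$. It comes with a choice, for each $i$, of an open interval $D_i\subset\beta_i$ with endpoints $x_i$ and $tx_i$, where $x_i\in\beta_i$.
\end{definition}

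Removing the $D_i$ from $H_1$ leaves $m+1$ closed intervals. Let $Z_i$ be the one containing $q_i$. Then $D_i$ is the open interval separating $Z_i$ from the convex hull of $\bigcup_{l>i}Z_l$. For $k\geq1$ the interval $t^kD_i$ lies between $D_i$ and $q_i$.

We write $q_i(t)$, $H_i(t)$ and so on when several maps are present. A conjugate of a spiral map is a spiral map, all the data being transported by the conjugation.

\begin{definition}
Let $a$ and $t$ be spiral maps. We write $o(a,t)=0$ if $H_1(a)$ lies strictly to the left of $H_1(t)$. For $m\geq1$ we write $o(a,t)=m$ if $t$ has at least $m$ bumps, $a$ has at least $m-1$ bumps, and
$$Z_i(a)\subset D_{\min(i,m)}(t)\quad\text{for all } i.$$
\end{definition}

This number, when it is defined, is the \emph{oscillation} of the pair. In all cases $q_1(a)<q_1(t)$.

\subsection{Conjugating by an outer map.}
Everything we use about oscillation under conjugation is in the next lemma, in which $a=b$ is allowed.

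\begin{lemma}\label{conj}
If $o(a,t)=m\geq1$, $o(b,t)=m'\geq 1$ and $i<k$, then
$$o(t^iat^{-i},\,t^kbt^{-k})=\min(m,m'-1).$$
\end{lemma}
\begin{proof}
We may take $i=0$. Put $b'=t^kbt^{-k}$, so that $Z_l(b')\subset t^kD_{\min(l,m')}(t)$. If $m'=1$ then $H_1(b')\subset t^kD_1(t)$. This lies to the right of every $D_l(t)$, hence of $H_1(a)$.

Suppose $m'\geq2$ and $l\leq m'-1$. Then $Z_l(b')$ lies between $D_l(t)$ and $q_l(t)$, while the $Z_{l'}(b')$ with $l'>l$ lie in $H_{l+1}(t)$. So $D_l(b')\supset D_l(t)$. Moreover $D_{m'-1}(b')$ contains everything between $t^kD_{m'-1}(t)$ and $t^kD_{m'}(t)$, and so contains $D_l(t)$ for all $l\geq m'-1$. Thus for every $l$
$$Z_l(a)\subset D_{\min(l,m)}(t)\subset D_{\min(l,m,m'-1)}(b').\qedhere$$
\end{proof}

\subsection{The groups $G_n$.}
Fix a piecewise linear homeomorphism $\theta$ of $[0,2]$, with dyadic breakpoints and slopes powers of $2$, such that $\theta(x)>x$ on $(0,2)$ and $\theta(1/4)=7/4$.

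Let $g$ act on each of $[0,2],[2,4],\dots,[2n-2,2n]$ by a translate of $\theta^{\pm1}$, using $\theta^{-1}$ on the first $\lfloor n/2\rfloor$ intervals and $\theta$ on the rest. Define $f$ in the same way on the $n-1$ intervals $[1,3],\dots,[2n-3,2n-1]$, using $\theta^{-1}$ on the first $\lfloor (n-1)/2\rfloor$. Both maps are the identity elsewhere. They are spiral maps, the $D_i$ being translates of $(1/4,7/4)$. Since $q_i(f)$ is the midpoint of $\beta_i(g)$ we have
$$o(f,g)=n.$$

\begin{definition}
$G_n$ is the group generated by $f$ and $g$, and $p_n(r)$ is the probability that a product of $2r$ independent uniform choices from $\{f^{\pm1},g^{\pm1}\}$ is the identity.
\end{definition}

After rescaling by a power of $2$, $G_n$ is a subgroup of $F$. In the language of \cite{BBM}, $(f,g)$ is a standard pair of oscillation $n$. So $G_n$ is the group called $G_{\tau_n}$ there, and $G_2$ is the Navas--Brin group. The numbers $16^rp_n(r)$ are the even coefficients of the cogrowth series.

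\section{Inflation and almost invariant vectors.}

\subsection{How inflation produces vectors.}
Call a finite set $A\subset G_n$ of spiral maps \emph{standard} if the points $q_1(a)$ are distinct and $o(a,b)$ is defined whenever $q_1(a)<q_1(b)$. Its \emph{top} is the element with the largest $q_1$. Fix an integer $d\geq2$.

\begin{definition}
Let $A$ be standard with top $t$. Its \emph{inflation} $A'$ is obtained by deleting $t$, keeping each $a$ with $o(a,t)=0$, and replacing every other $a$ by the $d$ maps $a_i=t^iat^{-i}$, $1\leq i\leq d$.
\end{definition}

We call $a_i$ the \emph{copy of $a$ with exponent $i$}. A kept element counts as its own copy, with exponent $0$. The set $A'$ is standard. Indeed two copies with the same exponent have the oscillation of their originals, a kept element has oscillation $0$ with every $b_k$, and by Lemma \ref{conj}
\begin{equation}\label{infl}
o(a_i,b_k)=\min\big(o(a,t),\,o(b,t)-1\big)\qquad(1\leq i<k).
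\end{equation}

\begin{proposition}\label{vector}
Suppose $\nu$ successive inflations turn $A$ into the empty set. Then there is a nonzero function $\varphi\geq0$ on $G_n$, supported on at most $d^\nu$ points, such that
$$\varphi(xa)+\varphi(xa^{-1})\geq 2\cos\Big(\frac{\pi}{d+1}\Big)\varphi(x)\qquad(x\in G_n,\ a\in A).$$
\end{proposition}
\begin{proof}
For the empty set take a point mass. Otherwise let $\varphi'$ be the function for $A'$ and put
$$\varphi(x)=\sum_{i=1}^d\sin\Big(\frac{\pi i}{d+1}\Big)\,\varphi'(xt^{-i}).$$
The inequality for $a=t$ follows from the addition formula for the sine. For $a\neq t$ we have $xa^{\pm1}t^{-i}=xt^{-i}(t^iat^{-i})^{\pm1}$. Here $t^iat^{-i}\in A'$, since kept elements commute with $t$. So the inequality holds term by term.
\end{proof}

\subsection{The number of inflations.}
An inflation usually makes the set larger, so it is not obvious how long the process lasts. Put $T_1=d$ and $T_{k+1}=d^{T_k}$.

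\begin{proposition}\label{count}
The set $\{f,g\}$ becomes empty after at most $1+T_n$ inflations.
\end{proposition}
\begin{proof}
After one inflation we have $d$ conjugates of $f$. From then on all maps have $n-1$ bumps and all oscillations are at most $n-1$. Let $A$ be such a standard set, with top $t$. For $j\geq1$ write $a\prec_jb$ if $o(a,b)$ is defined and at least $j$, and let $S_j=\{a\in A:a\prec_jt\}$.

If $a\prec_jb$ then $H_j(a)\subset H_j(b)$. On the other hand suppose $o(b,t)=m<j\leq n-1$. Then either $m=0$ or $H_m(b)\subset\beta_m(t)$, and in both cases $H_{\max(j-1,1)}(b)$ is disjoint from $H_j(t)$. These two remarks show that for $a,b\neq t$ and $j\geq1$:
\begin{enumerate}
\item[(a)] if $a\prec_jb$ and one of $a,b$ is in $S_j$, then so is the other;
\item[(b)] if $a\prec_jb$ and $a\in S_{j+1}$, then $b\in S_{j+1}$.
\end{enumerate}

Say there is a \emph{$j$-move} from $a$ to $b$ if $a\prec_jb$ or $b\prec_{j+1}a$. Let $U_j(a)$ consist of $a$ and all elements that can be reached from it by $j$-moves. Define positive integers by
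$$w_n(a)=1,\qquad w_j(a)=\sum_{b\in U_j(a)}d^{\,w_{j+1}(b)-1}\quad(1\leq j<n).$$
We claim that if $a'\in A'$ is a copy of $a$, and $w_j(a')$ is computed in $A'$, then
\begin{equation}\label{drop}
w_j(a')\leq w_j(a),\quad\text{with strict inequality if } a\in S_j .
\end{equation}
This is trivial for $j=n$ because $S_n$ is empty. Assume it for $j+1$. A $j$-move in $A'$ that preserves the exponent is a copy of a $j$-move in $A\setminus\{t\}$. By \eqref{infl}, one that changes the exponent starts at a copy of an element of $S_j$ and ends at a copy of an element of $S_{j+1}$.

Suppose $a\notin S_j$. By (a), moves starting from $a'$ never reach a copy of an element of $S_j$, so they never change the exponent. Hence $U_j(a')$ injects into $U_j(a)$, and no term of the sum increases.

Suppose $a\in S_j$. Then $U_j(a)$ contains $t$ and $S_{j+1}$. By (a) and (b), no $j$-move in $A\setminus\{t\}$ leaves $S_{j+1}$. So an element of $U_j(a')$ is either a copy of an element of $S_{j+1}$, or else it is the copy, with the same exponent as $a'$, of an element of $U_j(a)\setminus(S_{j+1}\cup\{t\})$. The $d$ copies of $b\in S_{j+1}$ contribute at most $d\cdot d^{\,w_{j+1}(b)-2}$, which is what $b$ contributed. The other terms do not increase, and the term for $t$ has gone. This proves \eqref{drop}.

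Now put $\Phi(A)=\sum_{a\in A}d^{\,w_1(a)-1}$. Only the elements of $S_1$ are duplicated, so \eqref{drop} gives $\Phi(A')\leq\Phi(A)-1$. When $|A|=d$, downward induction on $j$ gives $w_j\leq T_{n-j}$ for $j<n$, and so $\Phi(A)\leq T_n$.
\end{proof}

\subsection{The relation with the ordinals of \cite{BBM}.}
In \cite{BBM} the number of copies made at each inflation is unrestricted. The process is then measured by ordinals, which approach $\epsilon_0$ as $n$ grows. Proposition \ref{count} shows that with a fixed number of copies it is bounded by a tower of height $n$. Almost invariant vectors need no more than that, which is why the large ordinals leave no trace in our theorem.

\section{The return probability theorem.}

We state the theorem for the generators $f$ and $g$. By the stability theorem of \cite{PS1} it then holds, with other constants, for every finitely supported symmetric probability measure whose support generates $G_n$. The same paper shows that the decay is a quasi-isometry invariant, so the groups $G_n$ are pairwise not quasi-isometric.

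\begin{theorem}\label{main}
For every $n\geq2$ and all sufficiently large $r$,
$$c\,\frac{r}{L_{n-1}(r)^2}\;\leq\;-\log p_n(r)\;\leq\;C\,r\Big(\frac{L_n(r)}{L_{n-1}(r)}\Big)^2 .$$
For $n=2$ we also have $-\log p_2(r)\geq c\,r\,(L_2(r)/L_1(r))^2$.
\end{theorem}

\begin{proof}
Write $G=G_n$. Propositions \ref{vector} and \ref{count} and Lemma \ref{walk}(i) give
$$-\log p_n(r)\leq \frac{Cr}{d^2}+(1+T_n)\log d\leq\frac{Cr}{d^2}+\exp_{n-1}(Cd\log d).$$
Take $d=\lfloor cL_{n-1}(r)/L_n(r)\rfloor$ with $c$ small. The last term is then at most $\sqrt r$, and we have the right hand inequality.

For a nonempty finite set $Y\subset G$ put
$$\eps(Y)=\max\big(|Yf\setminus Y|,\,|Yg\setminus Y|\big)/|Y|.$$
By Lemma \ref{walk}(ii) it remains to show that if $r$ is large and $Y$ lies in the ball of radius $r$, then $\eps=\eps(Y)$ satisfies
\begin{equation}\label{goal}
\eps\geq \frac{c}{L_{n-1}(r)},\qquad\text{and}\qquad \eps\geq c\,\frac{L_2(r)}{L_1(r)}\ \text{ if } n=2 .
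\end{equation}

Fix such a $Y$ and let $x$ be a uniformly random element of it. An \emph{event} is a subset $E$ of $G$, and its \emph{translate} by $\gamma$ is $\{x:x\gamma\in E\}$. Their probabilities differ by at most $|\gamma|\eps$, where $|\gamma|$ is the word length.

We say a statement holds \emph{almost surely} (a.s.) if it fails with probability at most $C\eps$. Here $C$ may depend on the finitely many group elements and other fixed data named in the statement, but not on $Y$ or $r$. Each deduction below uses only finitely many such statements. Translates of almost sure statements are almost sure. Comparing probabilities also gives the following principle.

\smallskip
$(*)$ \emph{If an event a.s.\ implies one of its translates, then the two are a.s.\ equivalent.}
\smallskip

For a function $h$ on $G$ and $a\in G$ we write $h_a$ for the random variable $h(xa)$. Translating a statement by $\gamma$ replaces each $h_a$ by $h_{\gamma a}$.

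Put $q=q_1(f)$. For $a\in G$ write
$$t_a=afa^{-1},\qquad a^-=ag^{-1},\qquad a^+=ag,$$
and write $a<b$ if $aq<bq$. Note that $aq=q_1(t_a)$.

\begin{definition}
The only \emph{chain of order $n-1$} is $\{g^i:i\in\Z\}$. For $0\leq j<n-1$, the \emph{chains of order $j$} are the sets
$$\A_b=\{t_b^{\,i}a:\ i\in\Z,\ a\in\A,\ a<b\},$$
where $\A$ is a chain of order $j+1$ and $b\in\A$.
\end{definition}

By Lemma \ref{conj} and induction, a chain of order $j$ is linearly ordered by $<$, and $o(t_a,t_b)\geq j$ for any $a<b$ in it. The order on $\A_b$ is lexicographic: first by $i$ and then by $a$. It follows that every element $a$ of a chain has $a^-$ as its immediate predecessor in that chain. We will make special use of the chain
$$\B=\{f^ig^{-m}:\ i\in\Z,\ m\geq1\}$$
of order $n-2$, obtained by taking $b=1$.

\begin{definition}
A \emph{labelling of order $j$ and range $R$} is a function $h:G\to\{0,\dots,R\}$ such that
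\begin{enumerate}
\item[(i)] $h_a<h_b$ a.s.\ whenever $a<b$ belong to one chain of order at least $j$;
\item[(ii)] $h_f=h_1$ a.s., and $h_{t_a}=h_1$ a.s.\ whenever $a<1$.
\end{enumerate}
\end{definition}

Since $t_bb=bf$ and $t_be=e\,t_{e^{-1}b}$, translating (ii) gives, for each $i\in\Z$,
\begin{equation}\label{fix}
h_{t_b^ie}=h_e\ \text{ a.s.}\qquad\text{if } e=b \text{ or } b<e .
\end{equation}
Translating (i) gives $h_{a^-}<h_a$ a.s.\ for every $a\in G$. Together with \eqref{fix} it also gives $h_u<h_b$ a.s.\ for $u\in\A_b$, whenever $\A$ has order at least $j$.

\medskip
\emph{Step 1. There is a labelling of order $0$ and range at most $Cr$.}

We use the jumps of the slope, as Kaimanovich does in \cite{Ka}. Let $J_x(y)=\log_2(x'(y+)/x'(y-))$, so that
$$J_{xa}(y)=J_x(ay)+J_a(y).$$
Let $\Omega=Gq$ and $\Sigma(x)=\{xy:\ y\in\Omega,\ J_x(y)\neq0\}$. There is an integer $R\leq Cr$ with $|\Sigma(x)|\leq R$ on the ball of radius $r$.

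Take $y=aq\in\Omega$ and $k\in\Z$. The map $t_a$ fixes $y$, and $J_{t_a}(y)=J_f(q)\neq0$. So each coset $x\langle t_a\rangle$ contains at most one element whose jump at $y$ equals $k$. The number of cosets meeting $Y$ is at most $|Yt_a\setminus Y|$. Hence $J_x(y)\neq k$ a.s. Since $J_a$ has finite support, it follows that for each $a\in G$
\begin{equation}\label{sigma}
xaq\in\Sigma(x)\quad\text{and}\quad\Sigma(xa)=\Sigma(x)\qquad\text{a.s.}
\end{equation}
Put $h(x)=\min(R,|\Sigma(x)\cap(-\infty,xq]|)$. Then a.s.\ $h_a=|\Sigma(x)\cap(-\infty,xaq]|$. So $h_a<h_b$ a.s.\ if $aq<bq$, and $h_a=h_b$ a.s.\ if $aq=bq$. This gives (i) and (ii).

\medskip
\emph{Step 2. Let $0\leq j\leq n-3$. If there is a labelling $h$ of order $j$ and range $R$, then there is one of order $j+1$ whose range $R'$ is the number of binary digits of $R$.}

In this step all relations between random variables or events are meant almost surely. Let $\delta(a,b)\in\{1,\dots,R'\}$ be the position of the most significant binary digit in which $h_a$ and $h_b$ differ, or $0$ if they are equal. This is the function used in the stepping-up lemma of Ramsey theory (\cite{EHR}). It has the property that
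\begin{equation}\label{ultra}
h_a<h_b<h_e\ \Longrightarrow\ \delta(a,b)\neq\delta(b,e)\ \text{ and }\ \delta(a,e)=\max\big(\delta(a,b),\delta(b,e)\big).
\end{equation}
Let $E(b,e)$ be the event $\delta(b,e)>\delta(b^-,b)$.

We first claim that if $a<b$ lie in a chain $\A$ of order at least $j+1$, and $e\in G$ satisfies $b<e$, then
\begin{equation}\label{far}
E(b,e)\iff\delta(b,e)>\delta(a,b).
\end{equation}
For $u\in\A_b$ let $Q(u)$ be the event $\delta(b,e)>\delta(u,b)$. The chain $\A_b$ has order at least $j$, so for $u<v$ in it we have $h_u<h_v<h_b$, and $Q(u)$ implies $Q(v)$. By \eqref{fix}, $Q(t_bu)$ is the translate of $Q(u)$ by $t_b$. Since $u<t_bu$, the two are equivalent by $(*)$. Given any $u,v\in\A_b$ there is an $i$ with $u<t_b^iv$. So all the $Q(u)$ are equivalent, and taking $u=a$ and $u=b^-$ proves \eqref{far}.

Next we claim that the event $E=E(g^{-1},1)$ is equivalent to all of its translates. The chain $\B$ has order $n-2\geq j+1$, and its elements satisfy $u<1$ and $h_u<h_1$. If $u<v$ in $\B$ and $E(v,1)$ holds, then by \eqref{ultra} and \eqref{far}
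$$\delta(u,1)\geq\delta(v,1)>\delta(u^-,v)\geq\delta(u^-,u).$$
So $E(v,1)$ implies $E(u,1)$. Now $E(fu,1)$ is the translate of $E(u,1)$ by $f$. Arguing as before, all the events $E(u,1)$ with $u\in\B$ are equivalent to $E$, and $E$ is invariant under $f$. The translate of $E$ by $g^{-1}$ is $E(g^{-2},g^{-1})$. This implies $E(g^{-2},1)$, which is equivalent to $E$. By $(*)$, $E$ is also invariant under $g$, and the claim follows.

Thus for every $b\in G$,
\begin{equation}\label{sign}
\delta(b,b^+)>\delta(b^-,b)\ \text{ on } E,\qquad\delta(b,b^+)<\delta(b^-,b)\ \text{ off } E.
\end{equation}
Define the function $h'$ to be $\delta(g^{-1},1)$ on $E$ and $R'-\delta(1,g)$ off $E$. By the invariance of $E$,
$$h'_a=\delta(a^-,a)\ \text{ on } E,\qquad h'_a=R'-\delta(a,a^+)\ \text{ off } E.$$
We check that $h'$ is a labelling of order $j+1$.

\emph{Condition (i) on $E$.} Let $a<b$ lie in a chain of order at least $j+1$, so that $a^-<a\leq b^-$. The event $E(b^-,b)$ holds by \eqref{sign}. So \eqref{far} gives
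$$h'_b=\delta(b^-,b)>\delta(a^-,b^-)\geq\delta(a^-,a)=h'_a.$$

\emph{Condition (i) off $E$.} We show that for $a<b$ in a chain of order at least $j+1$,
\begin{equation}\label{record}
\delta(a,b)=\delta(a,a^+)>\delta(b,b^+).
\end{equation}
For the chain $\{g^i\}$ this follows from \eqref{sign} and \eqref{ultra}. Suppose it holds for $\A$, and that $\A_e$ has order at least $j+1$. Translating $\delta(a,e)=\delta(a,a^+)$ by powers of $t_e$ and using \eqref{fix}, we get $\delta(u,e)=\delta(u,u^+)$ for every $u\in\A_e$. If $u<v$ in $\A_e$ then $h_u\leq h_{v^-}<h_v<h_e$. Therefore
$$\delta(u,e)\geq\delta(v^-,v)>\delta(v,v^+)=\delta(v,e).$$
By \eqref{ultra}, $\delta(u,v)=\delta(u,e)=\delta(u,u^+)$. This proves \eqref{record} for $\A_e$.

\emph{Condition (ii) off $E$.} Let $s=f$, or $s=t_a$ with $a<1$. Since $1<g$, \eqref{fix} gives $h_s=h_1$ and $h_{sg}=h_g$. So $h'_s=h'_1$.

\emph{Condition (ii) on $E$.} The event $E(fg^{-1},1)$ holds, and $g^{-1}<fg^{-1}$ in $\B$. By \eqref{far}, $\delta(fg^{-1},1)>\delta(g^{-1},fg^{-1})$. Hence
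$$h'_1=\delta(g^{-1},1)=\delta(fg^{-1},1)=h'_f.$$
We now know $h'_f=h'_1$ both on and off $E$, so $h'_{\gamma f^i}=h'_\gamma$ for all $\gamma$ and $i$. Finally let $s=t_a$ with $a<1$. Since $g^{-1}q\in\beta_1(f)$, there is an $i$ with $a<f^ig^{-1}$. By \eqref{fix}, on $E$ we have
$$h'_s=h'_{sf^i}=\delta(sf^ig^{-1},sf^i)=\delta(f^ig^{-1},f^i)=h'_{f^i}=h'_1 .$$
This completes Step 2.

\medskip
\emph{Step 3. The first inequality of \eqref{goal}.}

Step 1 and $n-2$ applications of Step 2 give a labelling $h$ of order $n-2$ and range $R\leq CL_{n-2}(r)$. Put $\ell(x)=\max(1,h(x)-h(xg^{-1}))$. In $\B$ we have
$$g^{-1}<fg^{-2}<fg^{-1}<f^2g^{-2}<f^2g^{-1},$$
and the labels of these elements are a.s.\ increasing and smaller than $h_1$. So with $a=fg^{-1}$ and $b=f^2g^{-1}$,
$$\ell_1\geq \ell_a+\ell_b\geq2\sqrt{\ell_a\ell_b}\qquad\text{a.s.}$$
The variables $\log\ell_1$, $\log\ell_a$ and $\log\ell_b$ take values in $[0,\log R]$ and are translates of one another. Their means therefore differ by at most $C\eps\log R$. Taking logarithms and then means in the last display gives
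$$\log2\leq C\eps\log(2R),$$
so $\eps\geq c/L_{n-1}(r)$.

\medskip
\emph{Step 4. The second inequality of \eqref{goal}.}

Let $n=2$, let $R\leq Cr$ be as in Step 1, and put $H=H_1(f)$. Now $o(g^{-1}fg,f)=1$, so $g^{-1}H\subset D_1(f)$. The intervals $f^ig^{-1}H$ are therefore pairwise disjoint and contained in $H$.

Put $N(x)=|\Sigma(x)\cap xH|$. Let $Y_0$ be the set of $x\in Y$ for which
$$\Sigma(xf)=\Sigma(xg^{-1})=\Sigma(x)\quad\text{and}\quad N(xg^{-1})\geq1.$$
By \eqref{sigma}, $|Y\setminus Y_0|\leq C\eps|Y|$. We may suppose $\eps$ is so small that $|Y_0|\geq|Y|/2$.

The set $Y_0$ splits into at most $C\eps|Y|$ maximal segments $x,xf,\dots,xf^{k-1}$. On such a segment $\Sigma$ and $N$ are constant, and $N(x)\geq\sum_{i<k}N(xf^ig^{-1})$. The inequality of arithmetic and geometric means gives
$$\sum_{i<k}\big(\log N(xf^i)-\log N(xf^ig^{-1})\big)\geq k\log k .$$
Add this over all segments. After cancellation the left hand side is at most
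$$|Y_0\setminus Y_0g^{-1}|\log R\leq C\eps|Y|\log R.$$
By convexity the right hand side is at least $|Y_0|\log(c/\eps)$. So $\log(c/\eps)\leq C\eps\log r$. If $\eps\leq(\log r)^{-1/2}$ this gives $\eps\geq cL_2(r)/L_1(r)$, and otherwise that bound is immediate for large $r$.

We have established \eqref{goal}, and with it the theorem.
\end{proof}

\appendix
\section{Some facts about random walks.}

Both parts of the next lemma are standard. The first is the usual lower bound by a test function (see \cite{CGP}), and the second is Cheeger's inequality. Let $P$ be the Markov operator
$$P\varphi(x)=\tfrac14\big(\varphi(xf)+\varphi(xf^{-1})+\varphi(xg)+\varphi(xg^{-1})\big)$$
on $\ell^2(G_n)$. Every diagonal entry of $P^{2r}$ is $p_n(r)$.

\begin{lemma}\label{walk}
\begin{enumerate}
\item[(i)] If $\varphi\geq0$ is nonzero, is supported on at most $M$ points, and satisfies $P\varphi\geq\lambda\varphi$ with $\lambda\geq0$, then $p_n(r)\geq\lambda^{2r}/M$.
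\item[(ii)] If $\eps(Y)\geq\eta$ for every nonempty subset $Y$ of the ball of radius $r$, then $p_n(r)\leq(1-\eta^2/4)^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $P^{2r}$ is positive semidefinite, none of its entries exceeds $p_n(r)$. So
$$\lambda^{2r}\|\varphi\|_2^2\leq\langle P^{2r}\varphi,\varphi\rangle\leq p_n(r)\|\varphi\|_1^2\leq p_n(r)M\|\varphi\|_2^2 .$$

(ii) A closed walk of length $2r$ stays in the ball. Hence $p_n(r)\leq\lambda^{2r}$, where $\lambda$ is the Perron--Frobenius eigenvalue of the compression of $P$ to the ball. Let $\varphi\geq0$ be a unit eigenvector for $\lambda$. Summing over $x\in G_n$ and $s\in\{f,g\}$ we have
$$\sum(\varphi(x)\pm\varphi(xs))^2=4(1\pm\lambda).$$
At least $2\eta|Y|$ edges of the Cayley graph leave each subset $Y$ of the ball. Apply this to the sets $\{\varphi^2>y\}$, integrate over $y>0$, and use the Cauchy--Schwarz inequality:
$$2\eta\leq\sum|\varphi(x)^2-\varphi(xs)^2|\leq4\sqrt{1-\lambda^2}.$$
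Thus $\lambda^2\leq1-\eta^2/4$.
\end{proof}

\end{document}
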